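\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Prop}{Proposition}
\newtheorem{Theor}{Theorem}
\newtheorem{Defi}{Definition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\M}{{\cal M}}
\newcommand{\D}{{\cal D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ad}{\mathrm{ad}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.} }{\hfill$\Box$\par\medskip}

\begin{document}
\title{One-Component ODEs on Associative Algebras:\\ Classification in All Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all symmetries and all first integrals of the non-degenerate equations $M_t=\sum f_{ij}M^iCM^j$ on the free associative algebra with a variable $M$ and a constant $C$. No bound is imposed on the degree of the equation, the symmetry or the integral, and homogeneity is not assumed. One symmetry beyond the obvious ones implies an infinite commuting hierarchy, and this happens exactly for equations of Riccati, Burgers and Euler types. We also list all Hamiltonian operators linear in $C$. These results extend the low-degree lists of Mikhailov and Sokolov to all degrees.
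\end{abstract}

\section{Introduction}

A polynomial ODE that makes sense for matrices of every size defines a derivation of a free associative algebra. Mikhailov and Sokolov \cite{MS} proposed to call such an equation integrable if it has infinitely many polynomial symmetries or first integrals, as one does for evolution PDEs. Their model example is
\begin{equation}\label{man}
M_t=[M^2,C],\qquad C_t=0 .
\end{equation}
It is a symmetry of the multidimensional Euler top integrated by Manakov \cite{Man}, and it reduces to the non-abelian Volterra chain.

Which other equations linear in $C$ are integrable? In \cite{MS} this question was studied by direct computation for homogeneous equations of degrees two and three in $M$, with symmetries of total degree at most ten (Results 1 and 3). First integrals of the quadratic equations were treated under the same bound (Result 2), and Hamiltonian operators of low weight were listed (Result 4). Later work has concentrated on multicomponent systems and double Poisson brackets; see \cite{SW,ORS} and the review \cite{HS}. To our knowledge, the bounds in the one-component classification of equations have not been removed.

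Here we remove them and also drop homogeneity. We obtain the whole space of symmetries and the whole space of first integrals of each equation. The integrable equations that appear can be treated by known methods. What is new is that there are no others, and that their hierarchies are complete.

Our approach has several precedents. The symbolic method gives classifications in all orders for scalar PDEs \cite{SaW} and for PDEs on associative algebras \cite{OW}. The use of three-wave resonances goes back to Zakharov and Schulman \cite{ZS}. For non-degenerate diagonal metrics on $SO(N)$, Haine \cite{H} derived Manakov's condition from the single-valuedness of solutions. We reach a condition of the same form from the existence of one polynomial symmetry.

The rest of this section contains the definitions and the main statements. Section 2 introduces symbols and triangular reductions. Symmetries are classified in Section 3, first integrals in Section 4, and Hamiltonian operators in Section 5.

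\subsection{Equations linear in the constant}

Let $\M=\CC\langle M,C\rangle$, and let $\M_n$ be its component of degree $n$ in $C$. For $G\in\M$, let $D_G$ be the derivation with $D_GM=G$ and $D_GC=0$. We write $H\sim H'$ if $H-H'$ is a sum of commutators. The linear involution that reverses words is denoted by $\star$. We study the equation
\begin{equation}\label{eq}
M_t=F=\sum f_{ij}M^iCM^j ,
\end{equation}
and put
\[
f(x,y)=\sum f_{ij}x^iy^j,\qquad e(x)=f(x,x),\qquad \phi(x,y)=\frac{f(x,y)}{x-y}.
\]

\begin{Defi}[\cite{MS}]
An element $G\in\M$ is a symmetry of (\ref{eq}) if $D_FG=D_GF$. An element $H\in\M$ is a first integral if $D_FH\sim0$.
\end{Defi}

Both conditions split according to the degree in $C$. We denote by $S_n$ the space of symmetries in $\M_n$. The elements $[M,C^n]$ define inner derivations, which commute with every $D_G$; these symmetries are called trivial. Polynomials in $C$ are trivial first integrals.

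The linear equations $M_t=\alpha C+\beta[M,C]$ differ from $M_t=\alpha C$ by a trivial symmetry. We call them {\sl degenerate} and exclude them throughout. Equation (\ref{eq}) is {\sl isospectral} if $e=0$. In that case $\phi=\sum\phi^{ij}x^iy^j$ is a non-constant polynomial, and $F=[M,\Phi]$ with $\Phi=\sum\phi^{ij}M^iCM^j$.

Three families will be distinguished. An equation is of {\sl Riccati type} if
\begin{equation}\label{ric}
F=F(M,C)=\alpha_0C+\alpha_1MC+\alpha_2CM+\alpha_3MCM .
\end{equation}
It is of {\sl Burgers type} if, for a non-constant polynomial $a$,
\begin{equation}\label{bur}
F=[M,a(M)C]\qquad\mbox{or}\qquad F=[M,Ca(M)] .
\end{equation}
For the third family, take a non-constant polynomial $p$ and put $N=p(M)$. Define $\Gamma^\pm_{n,0}=C^n$ and, for $k\ge1$,
\[
\Gamma^+_{n,k}=\sum_{\substack{i_0+\dots+i_n=k\\ i_j\ge0}}N^{i_0}CN^{i_1}\cdots CN^{i_n},\qquad
\Gamma^-_{n,k}=\sum_{\substack{i_0+\dots+i_n=n+k\\ i_j\ge1}}N^{i_0}CN^{i_1}\cdots CN^{i_n}.
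\]
A non-degenerate equation is of {\sl Euler type} if, for some $p$ and one choice of sign,
\begin{equation}\label{eul}
F=\Big[M,\ \sum_k\alpha_k\Gamma^\pm_{1,k}\Big].
\end{equation}
For such an equation, $B=N^{\pm1}$ formally satisfies $B_t=[A(B),C]$ with a Laurent polynomial $A$. Equations of this last form have a Lax pair of Manakov's type \cite{Man,ULCK}.

\subsection{The lists of symmetries and first integrals}

\begin{Theor}\label{T1}
The symmetries of a non-degenerate equation (\ref{eq}) are as follows.
\begin{enumerate}
\item Riccati type. If $\alpha_3\neq0$, then $S_n$ is spanned by $F(M,C^n)$ and $[M,C^n]$. If $\alpha_3=0$, it is spanned by $C^i(M+\mu)C^{n-i}$, $0\le i\le n$, where $\mu=\alpha_0/(\alpha_1+\alpha_2)$.
\item Burgers type. Here $S_0=0$. For $n\ge1$, $S_n$ consists of the elements $[M,u(M)C^n]$, respectively $[M,C^nu(M)]$, with $u$ an arbitrary polynomial.
\item Euler type. Here $S_0=0$. For $n\ge1$, the elements $[M,\Gamma^\pm_{n,k}]$, $k\ge0$, form a basis of $S_n$, with $p$ and the sign as in (\ref{eul}).
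\item For every other equation, the symmetries are spanned by the trivial ones, by $F$ and, if $f$ depends on $x-y$ only, by $1$.
\end{enumerate}
In each case all symmetries commute with each other.
\end{Theor}

\begin{Cor}\label{C1}
Let $F$ be homogeneous of degree $d\ge2$ in $M$. Equation (\ref{eq}) has a symmetry outside the span of $1$, $F$ and the trivial symmetries iff, up to a factor and $\star$, $F$ is $MCM$, or $[M,M^{d-1}C]$, or $[M,\Phi]$ with
\[
\phi=\frac{x^{d-1+k}-y^{d-1+k}}{x^k-y^k}\qquad\mbox{or}\qquad
\phi=x^ky^k\,\frac{x^{d-1-k}-y^{d-1-k}}{x^k-y^k}.
\]
Here $k$ is a positive divisor of $d-1$, and $k<d-1$ in the second formula. For $d\ge3$ the number of these equations is twice the number of divisors of $d-1$.
\end{Cor}

For $d=2,3$ we recover the lists of \cite{MS}, now with no bound on the symmetry.

\begin{Theor}\label{T2}
Modulo commutators and trivial integrals, the first integrals of a non-degenerate equation (\ref{eq}) are as follows.
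\begin{enumerate}
\item If $e=0$ and $\phi(x,y)\neq\phi(y,x)$, they are the polynomials in $M$.
\item If $e=0$ and $\phi(x,y)=\phi(y,x)$, they are spanned by all $M^k$ and $M^kC$, together with all $C\Gamma^\pm_{n,k}$, $n\geq1$, for an equation of Euler type, and with the single element $C\Phi$ otherwise.
\item If $e\ne0$, there are none, with one exception: the equation
\begin{equation}\label{exc}
M_t=\alpha C+\beta[M,C]+\kappa[M,[M,[M,C]]],\qquad\alpha\kappa\ne0,
\end{equation}
has, up to a factor, exactly one integral, $[M,C]^2$.
\end{enumerate}
\end{Theor}

In particular, (\ref{man}) has a one-dimensional space of integrals in each bidegree, as observed in \cite{MS}.

\section{Symbols and triangular reductions}

\subsection{Basic definitions}

The {\sl symbol} $g(x_0,\dots,x_n)$ of $G\in\M_n$ is obtained by the substitution
\[
M^{i_0}CM^{i_1}\cdots CM^{i_n}\mapsto x_0^{i_0}x_1^{i_1}\cdots x_n^{i_n}.
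\]
For $n\ge1$, the {\sl reduced symbol} is $\gamma=g/(x_0-x_n)$. It is a polynomial iff $G=[M,\Gamma]$, and then it is the symbol of $\Gamma$. We use abbreviations such as $\phi_{ij}=\phi(x_i,x_j)$. We write $g^{(k)}$ for $g$ evaluated at $x_0,\dots,x_{n+1}$ with $x_k$ omitted. Square brackets, as in $A[b_0,\dots,b_n]$, denote divided differences.

The symbol of $D_FM^i$ is $\phi_{01}(x_0^i-x_1^i)$. By the Leibniz rule, $D_FG$ therefore has symbol
\begin{equation}\label{DF}
\sum_{k=0}^n\phi_{k,k+1}\big(g^{(k+1)}-g^{(k)}\big).
\end{equation}
For $n\geq1$, the symbol of $D_GF$ is $\gamma^{(n+1)}(f_{0,n+1}-f_{n,n+1})+\gamma^{(0)}(f_{01}-f_{0,n+1})$, where now $f_{ij}=f(x_i,x_j)$. Subtracting and cancelling $x_0-x_{n+1}$, we find that $G\in S_n$ iff
\begin{equation}\label{def}
\sum_{k=0}^n\phi_{k,k+1}\big(\gamma^{(k+1)}-\gamma^{(k)}\big)=\phi_{0,n+1}\big(\gamma^{(n+1)}-\gamma^{(0)}\big).
\end{equation}

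\begin{Lem}\label{L0}
For Riccati type, $S_0=\CC\,e(M)$. For the other equations, $S_0=\CC$ if $f$ depends on $x-y$ only, and $S_0=0$ otherwise.
\end{Lem}
\begin{pf}
A non-zero element $g(M)$ is a symmetry iff $g(x)f_x+g(y)f_y=f\cdot g[x,y]$. If $\deg g\ge2$, the leading terms in $x$ and in $y$ give $\deg_xf=\deg_yf=1$. If $g=x-\mu$, then $f$ is homogeneous of degree one in $x-\mu$, $y-\mu$. In both cases the equation is of Riccati type. If $g=1$, the condition is $f_x+f_y=0$.

For Riccati type, setting $y=x$ gives $ge'=eg'$ with $e\neq0$. Thus $g$ is a multiple of $e$, and substitution shows that $g=e$ is a solution.
\end{pf}

\subsection{Triangular reductions}

Take $C=\mathrm{diag}(c_0,c_1,\dots)$ and an upper triangular matrix $M$ with diagonal entries $x_i$ and off-diagonal entries $m_{ij}$. Put $z_i=(x_i,c_i)$. For any $G\in\M$, multiplying out the words gives
\[
G_{ij}=\sum_{i=i_0<\dots<i_k=j}\sigma_k(G)(z_{i_0},\dots,z_{i_k})\,m_{i_0i_1}\cdots m_{i_{k-1}i_k}
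\]
with polynomials $\sigma_k(G)$ that depend only on $G$. The polynomial $\sigma_0(G)$ is the commutative limit of $G$. If $G$ has degree $m$ in $M$, then $\sigma_m(G)$ is the symbol of its leading part with the roles of $M$ and $C$ exchanged. In particular $\sigma_m(G)\ne0$.

\begin{Defi}
The order of $G\ne0$ is the least $k$ with $\sigma_k(G)\neq0$.
\end{Defi}

Put $\omega=\sigma_1(F)$, $q=\sigma_2(F)$, $\Omega=\sigma_1(G)$ and $r=\sigma_2(G)$. Explicitly,
\begin{equation}\label{om}
\omega_{01}=c_0P_{01}+c_1Q_{01},\qquad P_{01}=\frac{f_{00}-f_{01}}{x_0-x_1},\quad Q_{01}=\frac{f_{01}-f_{11}}{x_0-x_1}.
\end{equation}
If $\sigma_0(G)=0$, then $G$ vanishes for scalar $C$, so $\Omega=(c_1-c_0)\tilde\Omega$ with $\tilde\Omega$ a polynomial. For $G=[M,\Gamma]\in\M_n$, diagonalising the $2\times2$ matrix $M$ gives
\begin{equation}\label{Om}
\tilde\Omega=\sum_{i+j=n-1}c_0^ic_1^j\,\gamma(\underbrace{x_0,\dots,x_0}_{i+1},\underbrace{x_1,\dots,x_1}_{j+1}).
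\end{equation}

Commuting derivations give commuting flows on triangular matrices. Let
\[
\D=\sum_i c_ie(x_i)\partial_{x_i},\qquad \delta\Omega=\Omega_{01}+\Omega_{12}-\Omega_{02}.
\]
For a symmetry $G$, the $2\times2$ and $3\times3$ reductions give
\begin{align}
\D\Omega&=\sum_{i=0,1}\sigma_0(G)(z_i)\,\partial_{x_i}\omega,\label{two}\\
\D r+r\,\delta\omega&=q\,\delta\Omega\qquad\mbox{if }\sigma_0(G)=0.\label{three}
\end{align}

The gradient $E$ of $H$ is defined by $D_\xi H\sim\xi E$, where $\xi$ is a new generator. It vanishes iff $H$ is equivalent to a polynomial in $C$, because $ME\sim mH$ when $H$ is homogeneous of degree $m$ in $M$. Write the Fr\'echet derivative of $F$ as $F_*=\sum L_aR_b$, with $L$ and $R$ the left and right multiplications, and put $F_*^\star=\sum L_bR_a$. A symmetry satisfies $D_FG-F_*G=0$. The gradient of a first integral satisfies the adjoint equation $D_FE+F_*^\star E=0$.

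\begin{Lem}\label{Lord}
A non-zero symmetry, and a non-zero gradient of a first integral, have order at most one.
\end{Lem}
\begin{pf}
Let the order be $k\ge1$, and use matrices of size $k+1$. Only the corner entry of our element is non-zero, and it equals $\sigma_km_{01}\cdots m_{k-1,k}$. The operators $F_*$ and $F_*^\star$ multiply such a matrix by $\omega_{0k}$ and $\omega_{k0}$. For a symmetry and for a gradient, respectively, we obtain
\begin{equation}\label{corner}
\Big(\D+\sum_{i=1}^k\omega_{i-1,i}-\omega_{0k}\Big)\sigma_k=0,\qquad
\Big(\D+\sum_{i=1}^k\omega_{i-1,i}+\omega_{k0}\Big)\sigma_k=0.
\end{equation}
Suppose that $k\ge2$, and let $s\ne0$ be the leading coefficient of $\sigma_k$ in $c_1$. In both cases
\[
e(x_1)\,\partial_{x_1}s+(Q_{01}+P_{12})\,s=0 .
\]
If $\deg_xf\ge2$, then $Q_{01}$ depends on $x_0$, and the degrees in $x_0$ of the two terms differ. The same argument with $x_2$ excludes $\deg_yf\geq2$. So $F$ has the form (\ref{ric}), and then $Q_{01}+P_{12}=e'(x_1)$. Thus $e(x_1)s$ does not depend on $x_1$. This forces $e$ to be constant, which is the degenerate case.
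\end{pf}

\section{Symmetries}

\subsection{Isospectral equations}

In this subsection $e=0$, so that $\D=0$ and $\omega=(c_1-c_0)\phi_{01}$. Let $G\in S_n$, $n\ge1$, and write $\sigma_0(G)=g_0(x)c^n$. Equation (\ref{two}) reads
\[
c_0^ng_0(x_0)\,\partial_{x_0}\phi_{01}+c_1^ng_0(x_1)\,\partial_{x_1}\phi_{01}=0,
\]
and therefore
\begin{equation}\label{s0}
\sigma_0(G)=0 .
\end{equation}
The commutator of two such symmetries has $\sigma_0=\sigma_1=0$, so it vanishes by Lemma \ref{Lord}.

\begin{Prop}\label{Pbur}
If $\phi=a(x)$, the reduced symbols of the elements of $S_n$, $n\geq1$, are the polynomials in $x_0$.
\end{Prop}
\begin{pf}
With $a_k=a(x_k)$, equation (\ref{def}) becomes
\begin{equation}\label{b1}
\sum_{k=1}^n(a_{k-1}-a_k)\gamma^{(k)}+(a_n-a_0)\gamma^{(n+1)}=0 .
\end{equation}
Every $\gamma(x_0)$ is a solution. For an arbitrary solution, differentiation in $x_{n+1}$ gives
\begin{equation}\label{b2}
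\sum_{k=1}^n(a_{k-1}-a_k)\,\eta(x_1,\dots,\widehat{x_k},\dots,x_n)=0 .
\end{equation}
Here $\eta$ is the derivative of $\gamma$ in its last argument, regarded as a polynomial in $n-1$ variables over $\CC(x_0,x_{n+1})$.

We show by induction on $n$ that (\ref{b2}) implies $\eta=0$. This is clear for $n=1$. If $\eta$ depended on its first argument, the term $k=2$ would have a higher degree in $x_1$ than all the others. So it does not, the terms $k=1,2$ merge, and we obtain (\ref{b2}) for $n-1$.

Hence $\gamma$ does not depend on its last argument, and in particular it is a polynomial. The last two terms of (\ref{b1}) now merge and give (\ref{b1}) for $n-1$. Repeating the argument, we arrive at $\gamma=\gamma(x_0)$.
\end{pf}

The case $\phi=a(y)$ follows by applying $\star$. For the rest of this subsection $\phi$ depends on both variables, so that
\[
U=\phi_{02}-\phi_{12},\qquad V=\phi_{01}-\phi_{02}
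\]
are non-zero. By (\ref{s0}), the reduced symbol $\psi$ of an element of $S_1$ is a polynomial. Equation (\ref{def}) for it is
\begin{equation}\label{n1}
U\psi_{01}+V\psi_{12}=(U+V)\psi_{02}.
\end{equation}

\begin{Lem}\label{Lquot}
Suppose that $a,b$ are rational functions and
\begin{equation}\label{quot}
\phi=\frac{a(x)-a(y)}{b(x)-b(y)}
\end{equation}
is a non-constant polynomial. Then $\phi$ determines $b$ up to $b\mapsto\lambda b+\mu$, and one can take $b=p^{\pm1}$ with $p$ a polynomial. The polynomials of the form (\ref{quot}) with this $b$ are exactly the linear combinations of the symbols of $\Gamma^\pm_{1,k}$.
\end{Lem}
\begin{pf}
The first claim follows from the identity
\[
\frac{\phi_y(x,y)}{\phi(x,y)-\phi(y,y)}=\frac{b'(y)}{b(x)-b(y)}.
\]
Since $\phi$ is a polynomial, $a$ is constant on the generic fibres of $b$. Hence $a=A(b)$ with $A$ rational, and $\phi(x,x)=A'(b(x))$.

The function $A'$ is not constant, so it has a pole $\beta$ on the Riemann sphere. As $\phi(x,x)$ is a polynomial, $b$ takes the value $\beta$ only at $x=\infty$. If $\beta=\infty$, then $b=p$. Otherwise we shift $b$ to make $\beta=0$, and then $b=1/p$.

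For these $b$, the function $A'(b(x))$ is a polynomial iff $A\in\CC[b]$, respectively $A\in\CC[b^{-1}]+\CC b$. It remains to note that, with $b_i=b(x_i)$,
\begin{equation}\label{dd}
\mbox{the symbol of }\Gamma^\pm_{n,k}\mbox{ is }\pm A[b_0,\dots,b_n],
\end{equation}
where $A=b^{n+k}$ for $\Gamma^+_{n,k}$, $A=b^n$ for $\Gamma^-_{n,0}$, and $A=b^{-k}$ for $\Gamma^-_{n,k}$ with $k\ge1$.
\end{pf}

Thus the equations of Euler type are precisely the isospectral equations with $\phi$ of the form (\ref{quot}). For them $\phi(x,x)$ is not constant. The same is true for Burgers type, so Lemma \ref{L0} gives $S_0=0$ in both cases.

\begin{Lem}\label{LS1}
For Euler type, $S_1$ is spanned by the $[M,\Gamma^\pm_{1,k}]$. Otherwise it is spanned by $F$ and $[M,C]$.
\end{Lem}
\begin{pf}
Let $\psi$ solve (\ref{n1}), with $1,\phi,\psi$ linearly independent, and put $Z=(1,\phi,\psi)$. Equation (\ref{n1}) says that $Z_{01},Z_{12},Z_{02}$ are linearly dependent. So $Z(x,y)$ lies in the plane $\Pi_u$ spanned by $Z(x,u)$ and $Z(y,u)$.

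We claim that $\Pi_u\ne\Pi_v$ for generic $x,y,u,v$. Otherwise the vectors $Z(x,u)$, $Z(y,u)$, $Z(x,v)$, $Z(y,v)$ lie in one plane. For each of the four variables, this plane is spanned by the two vectors that do not involve that variable. The plane is therefore constant, which contradicts the independence of $1,\phi,\psi$.

Fix generic $u,v$. By (\ref{n1}) for the triple $(x,u,v)$, there are rational functions $s,s'$ such that
\[
W(x):=s(x)Z(x,u)=Z(u,v)+s'(x)Z(x,v).
\]
Then $W(x)-W(y)\in\Pi_u\cap\Pi_v=\CC Z(x,y)$. The vector $W$ is not constant. Indeed, otherwise $s$ would be constant, hence zero, and then $Z(x,v)=Z(u,v)$ for all $x$.

Writing $W=(b,a,\tilde a)$, we see that $\phi$ and $\psi$ both have the form (\ref{quot}) with the same $b$. By Lemma \ref{Lquot}, the equation is of Euler type and $\psi$ lies in the stated span. Conversely, two quotients (\ref{quot}) with the same $b$ satisfy (\ref{n1}), because the three vectors $W(x_i)-W(x_j)$ are linearly dependent.
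\end{pf}

We now turn to (\ref{three}). In the polynomial $q$, the coefficients of $c_0$ and $c_2$ are the second divided differences of $f(x_0,\cdot)$ and $f(\cdot,x_2)$ at $x_0,x_1,x_2$. The sum of the coefficients of $c_0,c_1,c_2$ is $e[x_0,x_1,x_2]=0$. Hence
\[
q=(c_1-c_0)\frac{V}{x_1-x_2}+(c_2-c_1)\frac{U}{x_0-x_1},\qquad
\delta\omega=V(c_1-c_0)-U(c_2-c_1).
\]
If $c_1-c_0=sU$ and $c_2-c_1=sV$, then $\delta\omega=0$, while $q$ does not vanish identically. So (\ref{three}) gives the resonance condition
\begin{equation}\label{res}
\delta\Omega=0\qquad\mbox{whenever}\qquad c_1-c_0=sU,\quad c_2-c_1=sV .
\end{equation}

Let $\partial$ be the derivation with $\partial M=0$ and $\partial C=1$. Since $\partial F=e(M)=0$, it commutes with $D_F$ and maps $S_n$ to $S_{n-1}$. It acts on $\Omega$ as $\partial_{c_0}+\partial_{c_1}$. The next lemma is what makes the classification uniform in the degree.

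\begin{Lem}\label{Linj}
The map $\partial:S_n\to S_{n-1}$ is injective for $n\ge2$.
\end{Lem}
\begin{pf}
Let $G\ne0$ and $\partial G=0$. Then $\Omega=\psi(x_0,x_1)(c_1-c_0)^n$, and $\psi\ne0$ by (\ref{s0}) and Lemma \ref{Lord}. Condition (\ref{res}) becomes
\begin{equation}\label{pow}
\psi_{01}U^n+\psi_{12}V^n=\psi_{02}(U+V)^n .
\end{equation}
Differentiate in $x_1$, first at $x_1=x_0$, where $U=0$, and then at $x_1=x_2$, where $V=0$. Using $n\geq2$ and cancelling non-zero factors, we get
\begin{equation}\label{ode}
\psi_x\big(\phi-\phi(x,x)\big)=n\psi\phi_x,\qquad
\psi_y\big(\phi-\phi(y,y)\big)=n\psi\phi_y .
\end{equation}
Let $(x-y)^m$ be the exact power dividing $\psi$. Divide (\ref{ode}) by it and put $y=x$. On the diagonal this gives $-m\phi_y=n\phi_x$ and $-m\phi_x=n\phi_y$. Adding, we see that $\phi(x,x)$ is constant.

Subtracting a constant from $\phi$ does not change $U$ and $V$, so we may assume $\phi(x,x)=0$. Then (\ref{ode}) shows that $\psi$ is a constant multiple of $\phi^n$. Put $X=\phi_{01}U$ and $Y=\phi_{12}V$. We have $X+Y=\phi_{02}(U+V)$, so (\ref{pow}) reads $X^n+Y^n=(X+Y)^n$. Hence $Y/X$ is constant. But at $x_1=x_0$ we have $X=0$ and $Y=-\phi_{02}^2\neq0$, a contradiction.
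\end{pf}

\begin{Prop}\label{Peul}
For Euler type and $n\geq 1$, the elements $[M,\Gamma^\pm_{n,k}]$ form a basis of $S_n$.
\end{Prop}
\begin{pf}
We first check that they are symmetries. Since $\phi$ is symmetric, (\ref{def}) can be written as
\begin{equation}\label{cyc}
\sum_{k\in\mathbb{Z}_{n+2}}\phi_{k,k+1}\big(\gamma^{(k+1)}-\gamma^{(k)}\big)=0 .
\end{equation}
For $\gamma=A[b_0,\dots,b_n]$ we have $\gamma^{(k+1)}-\gamma^{(k)}=(b_k-b_{k+1})A[b_0,\dots,b_{n+1}]$. By (\ref{quot}) the sum telescopes to zero. Now apply (\ref{dd}).

For $G\in S_n$, define $\rho_G$ by $\tilde\Omega(x,c;x,c)=n\rho_G(x)c^{n-1}$. Then $\rho_{\partial G}=n\rho_G$ for $n\geq2$. For $G=[M,\Gamma]$, formula (\ref{Om}) gives $\rho_G=\gamma(x,\dots,x)$. Up to non-zero factors, the proposed basis yields
\[
\rho=1,\,p,\,p^2,\dots\quad\mbox{(sign $+$)},\qquad\quad
\rho=1,\,p^{n+1},\,p^{n+2},\dots\quad\mbox{(sign $-$)}.
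\]
By Lemmas \ref{LS1} and \ref{Linj}, the map $G\mapsto\rho_G$ is injective on $S_n$ and takes values in $\CC[p]$. This settles the sign $+$.

For the sign $-$ we must show that $\rho_G$ has no terms $p,\dots,p^n$. For $n=1$ this is Lemma \ref{LS1}. By induction applied to $\partial G$, only $p^n$ needs to be considered. The substitution $c_i=b(x_i)$ makes $\delta\omega$ vanish, so (\ref{res}) applies to it. After this substitution $\Omega_{01}=R(x_1)-R(x_0)$ for a rational function $R$. Letting $x_1\to x_0$, we find $dR=n\rho_G\,b^{n-1}db$. The term $p^n=b^{-n}$ contributes a multiple of $db/b$, which is not exact, whereas all other terms are exact. So this term is absent.
\end{pf}

\begin{Prop}\label{Pnon}
If an isospectral equation is of neither Burgers nor Euler type, then $S_n=\CC[M,C^n]$ for $n\ge2$.
\end{Prop}
\begin{pf}
By Lemma \ref{Linj} it suffices to treat $n=2$. Equation (\ref{def}) is then
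\begin{equation}\label{n2}
(\phi_{03}-\phi_{01})\gamma_{123}+(\phi_{01}-\phi_{12})\gamma_{023}
+(\phi_{12}-\phi_{23})\gamma_{013}+(\phi_{23}-\phi_{03})\gamma_{012}=0 .
\end{equation}
Multiply it by $x_0-x_3$, put $x_3=x_0$, and then put $x_2=x_0$. Since $g(x,x,x)=0$ by (\ref{s0}), the result is $(\phi_{10}-\phi_{00})\,g(x_0,x_1,x_0)=0$. So $\gamma$ is a polynomial.

Let $u(x,y)=\gamma(x,x,y)$ and $w(x,y)=\gamma(x,y,y)$. Identifying the first two, or the last two, variables in (\ref{n2}) gives
\begin{equation}\label{uw}
V\gamma_{012}=(U+V)u_{02}-Uu_{01},\qquad U\gamma_{012}=(U+V)w_{02}-Vw_{12}.
\end{equation}

Suppose that $\phi$ is not symmetric. At $(x,y,x,y)$, equation (\ref{n2}) gives $u=w$. The reduced symbol of $\partial G$ is $u+w$, so $u$ solves (\ref{n1}). Then (\ref{uw}) becomes $\gamma_{012}=u_{12}=u_{01}$, and $\gamma$ is constant.

Suppose that $\phi$ is symmetric. The first equation in (\ref{uw}) shows that $\gamma_{012}=\gamma_{021}$, and the second that $\gamma_{012}=\gamma_{102}$. So $\gamma$ is a symmetric polynomial. Summing (\ref{n2}) over the cyclic permutations of $x_1,x_2,x_3$ and dividing by 2, we get
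\[
(\phi_{13}-\phi_{12})\gamma_{023}+(\phi_{12}-\phi_{23})\gamma_{013}+(\phi_{23}-\phi_{13})\gamma_{012}=0 .
\]
This is (\ref{n1}) for $\gamma(x_0,\cdot,\cdot)$. By Lemma \ref{LS1}, $\gamma(z,x,y)=\alpha(z)\phi(x,y)+\beta(z)$.

Assume that $\alpha(z_0)\ne0$, and put $p(y)=\phi(z_0,y)$. The identity $\gamma(z_0,x,y)=\gamma(x,z_0,y)$ shows that $\phi(x,y)$ is a linear combination of $1$ and $p(y)$ with coefficients depending on $x$. As $\phi$ is symmetric,
\[
\phi=\lambda\,p(x)p(y)+\mu\big(p(x)+p(y)\big)+\nu .
\]
This is of Euler type: with sign $+$ if $\lambda=0$, and with sign $-$ and the polynomial $p+\mu/\lambda$ otherwise. Hence $\alpha=0$, and the symmetric polynomial $\gamma=\beta(z)$ is constant.
\end{pf}

Theorem \ref{T1} is now proved for $e=0$.

\subsection{Non-isospectral equations}

Let $e\neq0$. For $G\in S_n$, the $1\times1$ reduction gives $\sigma_0(G)=\lambda e(x)c^n$ with $\lambda\in\CC$. Equation (\ref{two}) becomes
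\begin{equation}\label{twoB}
\D\Omega=\lambda\big(c_0^ne(x_0)\partial_{x_0}+c_1^ne(x_1)\partial_{x_1}\big)\omega .
\end{equation}
If $n=1$, then $G-\lambda F$ has a polynomial reduced symbol $\psi$, and $\D\psi=0$. So $\psi$ is constant, and $S_1$ is spanned by $F$ and $[M,C]$.

If $\deg f=1$, the shift of $M$ by $\mu$ gives $F=\alpha_1MC+\alpha_2CM$. Let $G$ be homogeneous of degree $m\ge1$ in $M$. Then
\[
\sigma_m(D_FG-D_GF)=(\alpha_1+\alpha_2)(c_1+\dots+c_{m-1})\,\sigma_m(G).
\]
Also, $C^n$ is not a symmetry. The symmetries are therefore the elements linear in $M$, and they commute.

If $F$ is (\ref{ric}) with $\alpha_3\ne0$, put $X=\alpha_2+\alpha_3M$, $Y=\alpha_1+\alpha_3M$ and $\kappa=\alpha_0\alpha_3-\alpha_1\alpha_2$. For powers $a,b$ of $C$,
\[
\alpha_3D_{F(M,a)}F(M,b)=X(aXb+bXa)Y+(\alpha_1-\alpha_2)XabY+\kappa(abY+Xab).
\]
This is symmetric in $a,b$. Hence the $F(M,C^n)$ are commuting symmetries.

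It remains to bound $S_n$ when $n\ge2$ and $d=\deg f\ge2$. A bar will denote the leading part with respect to the degree in $M$. If $G$ is a symmetry of $F$, then $\bar G$ is a symmetry of the non-degenerate equation $M_t=\bar F$.

\begin{Lem}\label{Lhom}
Let $f$ be homogeneous with $e=x^d$, $d\ge2$, and let $n\ge2$. Then $S_n$ is spanned by $[M,C^n]$ and, if $f=xy$, by $MC^nM$.
\end{Lem}
\begin{pf}
We may take $G\neq0$ homogeneous in $M$. Put $\partial_i=x_i^d\partial_{x_i}$. If a polynomial depends on $x_i$, then $\partial_i$ raises its degree in $x_i$ by $d-1$. The operator $\partial_i$ does not raise the degree in any other variable.

{\sl The case $\lambda=0$.} Here $\Omega\ne0$ by Lemma \ref{Lord}, and $\D\Omega=0$. So $\Omega$ does not depend on $x_0,x_1$. Hence $G$ is linear in $M$, and $r=0$. We have $q\ne0$, since $q=ce''(x)/2$ when all $z_i=(x,c)$. By (\ref{three}), $\delta\Omega=0$. Thus $\Omega$ is a multiple of $c_1^n-c_0^n$, and $G$ is a multiple of $[M,C^n]$. For $f=xy$, subtracting $\lambda MC^nM$ reduces every symmetry to this case.

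{\sl The case $\lambda=1$ forces $d=2$.} Apply to (\ref{twoB}) the linear map
\[
c_0^ic_1^j\,W(x_0,x_1)\mapsto\partial_1^i(-\partial_0)^jW .
\]
It annihilates the left-hand side. From the right-hand side and (\ref{om}) we get
\[
\big(\partial_1^{n-1}-(-\partial_0)^{n-1}\big)\partial_0\partial_1K=0,\qquad
K=\partial_0Q_{01}-\partial_1P_{01}=(\partial_0+\partial_1)\phi_{01}.
\]
The polynomial $\partial_0\partial_1K$ is divisible by $x_0$, so comparing degrees in $x_0$ shows that it vanishes.

Write $\partial_0\partial_1\phi_{01}=\chi/(x_0-x_1)^3$. Then $\chi$ is a polynomial with $\chi(x,x)=-2x^{3d}$, and $\partial_0\partial_1K=0$ means that
\[
(\partial_0+\partial_1)\chi=3\,e[x_0,x_1]\,\chi .
\]
The leading terms in $x_0$ and in $x_1$ show that $\chi$ has degree 3 in each variable. Hence $3d\le6$.

{\sl The case $\lambda=1$, $d=2$, $f\ne xy$.} Using $\star$ if necessary, we may assume that
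\[
F=\alpha M^2C+\beta MCM+\kappa CM^2,\qquad\alpha\ne0,\quad\alpha+\beta+\kappa=1 .
\]
Then $q=\kappa c_0+\beta c_1+\alpha c_2$. The element $G$ is quadratic in $M$, so $r\neq0$ is a form of degree $n$ in $c_0,c_1,c_2$. The $4\times4$ reduction with all $x_i=0$ gives
\begin{equation}\label{four}
r_{013}\,q_{123}+r_{023}\,q_{012}=q_{013}\,r_{123}+q_{023}\,r_{012}.
\end{equation}
Let $l$ be the degree of $r$ in its last argument, and let $s(c_0,c_1)\neq0$ be the leading coefficient. If $l=0$, the coefficient of $c_3$ in (\ref{four}) gives $s=0$, which is impossible.

If $l\ge1$, the coefficient of $c_3^{l+1}$ gives $s(c_0,c_1)=s(c_1,c_2)$. So $s$ is constant and $l=n$. At $c_0=c_1=c_2=c$, equation (\ref{four}) reads $c\,r(c,c,c_3)=q(c,c,c_3)\,r(c,c,c)$. Its left-hand side has degree $n\ge2$ in $c_3$, and its right-hand side has degree at most one. This is a contradiction.
\end{pf}

If $\bar f(x,x)\neq0$, Lemma \ref{Lhom} applies to $\bar F$ after scaling $t$. Moreover, $\bar f$ is a multiple of $xy$ exactly when $F$ is of Riccati type. So $\bar G$ is always the leading part of a symmetry listed in Theorem \ref{T1}. Subtracting that symmetry and using induction on the degree proves the theorem in this case. One case remains.

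\begin{Lem}
If $e\ne0$, $d\ge2$ and $\bar f(x,x)=0$, then $S_n=\CC[M,C^n]$ for $n\ge2$.
\end{Lem}
\begin{pf}
Suppose that $G\in S_n$ is not trivial. After subtracting a trivial symmetry, we may assume that $\bar G$ is not trivial either. By Section 3.1, $\bar F$ is of Burgers or Euler type, and $\bar G=[M,\Gamma]$. The symbol $\gamma$ of $\Gamma$ is homogeneous of degree $l\ge1$, and $\gamma(x,\dots,x)\ne0$. It is a multiple of $x_0^l$ or of $x_n^l$, or else it is symmetric.

Scale $t$ so that $e=x^s+\mbox{lower terms}$. Let $\tilde\Omega$ be given by (\ref{Om}) for $\bar G$, and put
\[
T=(c_0x_0^s\partial_{x_0}+c_1x_1^s\partial_{x_1})\tilde\Omega .
\]
At $x_0=x_1=x$, the coefficient of $c_0c_1^{n-1}$ in $T$ is
\[
x^s\sum_{i\ne1}\frac{\partial\gamma}{\partial x_i}(x,\dots,x).
\]
This is non-zero for each of the three kinds of $\gamma$. So $(c_1-c_0)T$ is the leading part, in $x_0,x_1$, of the left-hand side of (\ref{twoB}). In particular $\lambda\neq0$. The leading part of the right-hand side is
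\[
\lambda(c_1-c_0)\big(c_0^nx_0^s\partial_{x_0}+c_1^nx_1^s\partial_{x_1}\big)\bar\phi_{01},\qquad\bar\phi=\bar f/(x-y).
\]
Hence $T$ contains only the monomials $c_0^n$ and $c_1^n$. This is a contradiction, since $n\geq2$.
\end{pf}

Together with Lemma \ref{L0}, this completes the proof of Theorem \ref{T1}.

\medskip
\begin{pf}[Proof of Corollary \ref{C1}]
Only Euler type needs comment. If $\phi$ is homogeneous, Lemma \ref{Lquot} shows that $b(\lambda x)$ is an affine function of $b(x)$ for every $\lambda\ne0$. So we can take $b=x^{\pm k}$. Then $\phi$ is a multiple of the symbol of a single $\Gamma^\pm_{1,j}$, which gives the two formulas. Different choices of $k$ and of the sign give different equations, again by Lemma \ref{Lquot}.
\end{pf}

\section{First integrals}

For $n\geq1$, every $H\in\M_n$ is equivalent to a unique element $C\Gamma$ for which the symbol $h$ of $\Gamma\in\M_{n-1}$ is invariant under cyclic permutations of its $n$ arguments. Symmetrising (\ref{DF}) cyclically, we find that $H$ is a first integral iff
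\begin{equation}\label{int}
\sum_{k\in\mathbb{Z}_{n+1}}\phi_{k,k+1}\big(h^{(k+1)}-h^{(k)}\big)=0 .
\end{equation}
For $n=1$ this reads
\begin{equation}\label{int1}
(\phi_{01}-\phi_{10})\big(h(x_0)-h(x_1)\big)=0.
\end{equation}
For $n=0$ we have $D_FM^k\sim kM^{k-1}e(M)C$. So if $e=0$, all polynomials in $M$ are integrals.

\medskip
\begin{pf}[Proof of Theorem \ref{T2}]
Let $H\in\M_n$ be a non-trivial integral and $E\ne0$ its gradient. Note that $\sigma_0(E)=\partial_x\sigma_0(H)$.

{\sl Item 1.} Here $\omega_{01}+\omega_{10}=(c_1-c_0)(\phi_{01}-\phi_{10})\ne0$. By (\ref{corner}) and Lemma \ref{Lord}, $E$ has order zero. So $\sigma_0(H)=u(x)c^n$ with $u$ non-constant. If $n\ge1$, then $\partial^{n-1}H\sim n!\,u(M)C$ is also an integral, contrary to (\ref{int1}). Hence $n=0$.

{\sl Item 2.} For $n=1$, every $h$ solves (\ref{int1}). For $n\ge2$, equation (\ref{int}) is (\ref{cyc}) with $n-1$ in place of $n$. So it says that $[M,\Gamma]\in S_{n-1}$. By Theorem \ref{T1}, all reduced symbols in $S_{n-1}$ are symmetric polynomials, and in particular they are cyclically invariant. This gives the stated list.

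{\sl Item 3.} The polynomial $\sigma_0(H)$ is an integral of $x_t=e(x)c$, so it does not depend on $x$. By Lemma \ref{Lord}, $E$ has order one. Let $s\ne0$ be the leading coefficient of $\sigma_1(E)$ in $c_0$. By (\ref{corner}),
\[
e(x_0)\,\partial_{x_0}s+\frac{2f_{00}-f_{01}-f_{10}}{x_0-x_1}\,s=0 .
\]
Comparing degrees in $x_1$ shows that the fraction does not depend on $x_1$. It therefore equals its value $e'(x_0)$ at $x_1=x_0$. Then $e(x_0)s$ does not depend on $x_0$, so $e$ is a constant $\alpha\neq0$ and the fraction vanishes. Consequently
\[
f=\alpha+(x-y)\varphi(x,y),
\]
where $\varphi$ is a symmetric polynomial. It is non-constant because $F$ is non-degenerate.

The leading part $\bar H$ of the class of $H$ is a non-trivial integral of $M_t=\bar F$, and $\sigma_0(\bar H)=0$. Item 2 applies to $\bar F$. The integrals listed there are determined by their commutative limits if $n\le1$ or if the equation is of Euler type. In the remaining case there are no non-trivial integrals with $n\geq3$. Hence $n=2$.

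After subtracting a multiple of $C^2$, we have a symmetric $h(x,y)\neq0$ with $h(x,x)=0$. Equation (\ref{int}) reads
\[
\alpha\sum_{\rm cyc}\frac{h_{02}-h_{12}}{x_0-x_1}+\sum_{\rm cyc}\varphi_{01}(h_{02}-h_{12})=0 .
\]
The first sum is symmetric in $x_0,x_1,x_2$ and the second is skew-symmetric, so both vanish. At $x_0=x_1=x$, $x_2=y$, the first gives $h_x=2h/(x-y)$. By symmetry, $h$ is a multiple of $(x-y)^2$. This $h$ does annihilate the first sum, and it corresponds to a multiple of $[M,C]^2$.

The vanishing of the second sum is equation (\ref{n1}) with $(x-y)^2$ in the role of $\phi$ and $\varphi$ in the role of $\psi$. The polynomial $(x-y)^2$ is constant on the diagonal, so it is not of Euler type. By Lemma \ref{LS1}, the second sum vanishes iff $\varphi=\beta+\kappa(x-y)^2$. This is equation (\ref{exc}).
\end{pf}

\section{Hamiltonian structures on $\M$}

Let $\Theta=\sum L_aR_b$ be skew-symmetric with respect to $(L_aR_b)^\star=L_bR_a$. We use the Jacobi identity in the form given in \cite{MS}.

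\begin{Defi}
The operator $\Theta$ is Hamiltonian if, for new free generators $\xi_1,\xi_2,\xi_3$,
\begin{equation}\label{jac}
\xi_2X_3(\xi_1)+\xi_3X_1(\xi_2)+\xi_1X_2(\xi_3)\sim0,\qquad X_i=D_{\Theta(\xi_i)}(\Theta).
\end{equation}
\end{Defi}

Such operators correspond to double Poisson brackets \cite{VdB}. Those that do not involve $C$ are known in all degrees: the homogeneous ones are the multiples of $\ad_M$ and of $L_MR_M\ad_M$; see \cite[Example 2.3.3]{VdB} and \cite[Proposition A.1]{P}. The operators linear in $C$ are described by the following theorem.

\begin{Theor}\label{T3}
The Hamiltonian operators linear in $C$ are exactly
\[
\Theta(\xi)=\ell C\ell\,\xi\,\ell s-\ell s\,\xi\,\ell C\ell ,
\]
where $\ell$ and $s$ are polynomials in $M$ of degree at most one. Up to a factor, the non-zero homogeneous ones are
\[
L_C-R_C,\qquad L_CR_M-L_MR_C,\qquad L_{MCM}R_M-L_MR_{MCM},\qquad L_{MCM}R_{M^2}-L_{M^2}R_{MCM}.
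\]
\end{Theor}

The last operator is absent from Result 4 in the preprint version of \cite{MS}, although its weight $(1,4)$ is in the range considered there. It arises from $\ad_C$ by the change of variable $M\mapsto M^{-1}$.

\medskip
\begin{pf}
A skew-symmetric operator linear in $C$ has the form
\[
\Theta(\xi)=\sum t_{ijk}\big(M^iCM^j\xi M^k-M^k\xi M^iCM^j\big).
\]
Put $\theta(x,y,z)=\sum t_{ijk}x^iy^jz^k$ and $\pi(\xi_1,\xi_2)=\sum t_{ijk}M^iCM^j\xi_1M^k\xi_2$. The left-hand side of (\ref{jac}) is equivalent to the alternating sum of $D_{\Theta(\xi_3)}\pi(\xi_1,\xi_2)$ over all permutations of the $\xi_i$. Up to such permutations, it contains two kinds of cyclic words:
\[
M^{i_1}CM^{i_2}CM^{i_3}\xi_1M^{i_4}\xi_2M^{i_5}\xi_3,\qquad
M^{i_1}CM^{i_2}\xi_1M^{i_3}CM^{i_4}\xi_2M^{i_5}\xi_3 .
\]
Encode each word by $x_1^{i_1}\cdots x_5^{i_5}$. Write $\theta_{ijk}=\theta(x_i,x_j,x_k)$, and let brackets denote divided differences, as in $\theta_{1[24]5}=(\theta_{125}-\theta_{145})/(x_2-x_4)$. Each of the three powers of $M$ in $\pi$ can be differentiated along either half of $\Theta$. The six resulting terms give
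\begin{gather}
\theta_{1[24]5}\,\theta_{234}-\theta_{[25]34}\,\theta_{125}=0,\label{J1}\\
\theta_{[13]45}\,\theta_{123}-\theta_{1[24]5}\,\theta_{342}-\theta_{12[35]}\,\theta_{345}+\theta_{34[25]}\,\theta_{125}=0.\label{J2}
\end{gather}

Let $\theta\ne0$. Equation (\ref{J1}) says that
\[
\nu:=\frac{\theta_{1[24]5}}{\theta_{125}}=\frac{\theta_{[25]34}}{\theta_{234}} .
\]
Thus $\nu$ does not depend on $x_1$ or $x_3$. The first expression is polynomial in $x_4$ and the second is bounded as $x_4\to\infty$, so $\nu$ does not depend on $x_4$. Likewise it does not depend on $x_5$.

Fix a generic value $x_2=\mu$ and put $\ell(x)=1+\nu(\mu)(x-\mu)$. The two expressions for $\nu$ give $\theta(x,y,z)=\ell(y)\theta(x,\mu,z)$ and $\theta(x,y,z)=\ell(x)\theta(\mu,y,z)$. Hence
\[
\theta=\ell(x)\ell(y)\,w(z)
\]
for a polynomial $w$. Conversely, every such $\theta$ with $\deg\ell\le1$ solves (\ref{J1}).

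Equation (\ref{J2}) now says that $w[x_3,x_5]-\ell'w(x_3)/\ell(x_3)$ does not depend on $x_3$. In particular $\ell$ divides $w$. With $w=\ell s$, this expression equals $\ell(x_5)\,s[x_3,x_5]$. It is independent of $x_3$ iff $\deg s\le1$. The homogeneous solutions are the multiples of $1$, $z$, $xyz$ and $xyz^2$.
\end{pf}

\section*{In place of a conclusion}

For equations linear in $C$, the symmetry test has no intermediate outcome: there is either an infinite commuting hierarchy or nothing beyond the obvious symmetries. Equation (\ref{exc}) shows that an isolated first integral can nevertheless occur.

Theorem \ref{T1} also gives a necessary condition for a wider class. Let $F\in\M$ be arbitrary, and suppose that its lowest or its highest component with respect to the degree in $C$ is an element $F_1\in\M_1$ of the kind in item 4. The corresponding extreme component of any symmetry of $F$ is a symmetry of $F_1$. So the symmetries of $M_t=F$ form a space of dimension at most two modulo the trivial ones, and the equation has no hierarchy.

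We have not considered the two-component systems of \cite{MS,SW}. The full classification of equations that are nonlinear in $C$, or that involve several constants, also remains to be done. Relations (\ref{two}) and (\ref{three}) have direct analogues for equations nonlinear in $C$ and provide a natural starting point.

\begin{thebibliography}{99}
\bibitem{MS} A.V.~Mikhailov, V.V.~Sokolov, Integrable ODEs on associative algebras, Comm. Math. Phys. {\bf 211} (2000), 231--251; arXiv:solv-int/9908004. Numbering refers to the preprint.
\bibitem{Man} S.V.~Manakov, Note on the integration of Euler's equations of the dynamics of an $n$-dimensional rigid body, Funct. Anal. Appl. {\bf 10} (1976), 328--329.
\bibitem{SW} V.~Sokolov, T.~Wolf, Non-commutative generalization of integrable quadratic ODE systems, Lett. Math. Phys. {\bf 110} (2020), 533--553.
\bibitem{ORS} A.~Odesskii, V.~Rubtsov, V.~Sokolov, Double Poisson brackets on free associative algebras, arXiv:1208.2935.
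\bibitem{HS} R.~Hern\'andez Heredero, V.~Sokolov, The symmetry approach to integrability: recent advances, arXiv:1904.01953.
\bibitem{SaW} J.A.~Sanders, J.P.~Wang, On the integrability of homogeneous scalar evolution equations, J. Differential Equations {\bf 147} (1998), 410--434.
\bibitem{OW} P.J.~Olver, J.P.~Wang, Classification of integrable one-component systems on associative algebras, Proc. London Math. Soc. {\bf 81} (2000), 566--586.
\bibitem{ZS} V.E.~Zakharov, E.I.~Schulman, Degenerative dispersion laws, motion invariants and kinetic equations, Physica D {\bf 1} (1980), 192--202.
\bibitem{H} L.~Haine, The algebraic complete integrability of geodesic flow on $SO(N)$, Comm. Math. Phys. {\bf 94} (1984), 271--287.
\bibitem{ULCK} N.V.~Ustinov, S.B.~Leble, M.~Czachor, M.~Kuna, Darboux-integration of $i\dot\rho=[H,f(\rho)]$, arXiv:quant-ph/0005030.
\bibitem{VdB} M.~Van den Bergh, Double Poisson algebras, Trans. Amer. Math. Soc. {\bf 360} (2008), 5711--5769.
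\bibitem{P} G.~Powell, On double Poisson structures on commutative algebras, arXiv:1603.07553.
\end{thebibliography}
\end{document}
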